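\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\hp}{\widehat p}
\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Minimax optimality and exact information rate of the Ewens-Pitman model under Zipf's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ewens-Pitman model, with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$, is the standard surrogate for the partition induced by $n$ draws from a power-law population. Its block counts are known to grow like those of such a population. In this paper, we measure the quality of the surrogate on the whole partition, by comparing the Ewens-Pitman prediction rule with the oracle that knows the population up to its labels. For populations that follow Zipf's law up to Poissonian irregularities, we prove that the Kullback-Leibler risk of the rule is $O(n^{-(1+\alpha)/(1+2\alpha)})$, and that this is the minimax rate over all rules. The same holds when $\alpha$ is estimated by the proportion of singletons among the blocks. We then find the exact limit of the normalized loss, which is a Mellin transform attached to a Gaussian matching model on the line. It follows that the mutual information between the Ewens-Pitman partition and its Poisson-Dirichlet frequencies is asymptotic to a constant times $n^{\alpha/(1+2\alpha)}$.
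\end{abstract}

\section{Introduction}

A population is a sequence $p=(p_1\geq p_2\geq\cdots)$ of positive numbers with sum one. Draw $n$ individuals independently, each belonging to species $j$ with probability $p_j$, and group them by species. This gives a random partition $\Pi_n$ of $[n]=\{1,\ldots,n\}$, with law $\dP_p$. It has $K_n$ blocks, $K_{r,n}$ of which have size $r$. For $\alpha\in(0,1)$ and $\theta>-\alpha$, the Ewens-Pitman (EP) model $\dP_{\alpha,\theta}$ of \citet{Pit95} is the mixture of the laws $\dP_p$ over the Poisson-Dirichlet distribution $\mathrm{PD}(\alpha,\theta)$. In this model, individual $n+1$ joins a block $A$ of $\Pi_n$, or opens a new block, which we write $A=\emptyset$, with probabilities
\begin{equation}\label{rule}
q_A=\frac{|A|-\alpha}{n+\theta},\qquad q_\emptyset=\frac{\theta+\alpha K_n}{n+\theta}.
\end{equation}
There is a positive random variable $S$, the $\alpha$-diversity, such that
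\begin{equation}\label{first}
\lim_{n\to\infty}\frac{K_n}{n^\alpha}=S,\qquad
\lim_{n\to\infty}\frac{K_{r,n}}{n^\alpha}=\frac{\alpha\Gamma(r-\alpha)}{r!\,\Gamma(1-\alpha)}\,S\qquad\text{a.s.}
\end{equation}
\citep[Chapter 3]{Pit06}. \citet{BF24} gave martingale proofs of \eqref{first}, added Gaussian fluctuations and laws of the iterated logarithm, and drew attention to the statistical use of $K_{1,n}/K_n$. The fluctuation theory has since been developed by \citet{BF26}, \citet{Wan26} and \citet{GW26}. It now reaches block sizes of order $n^{\alpha/(1+\alpha)}$, where \citet{BKW24} found a phase transition.

The limits \eqref{first} also hold under $\dP_p$, with $S=\Gamma(1-\alpha)c$, whenever $jp_j^\alpha\to c$ \citep{Kar67,GHP07}. This agreement is the usual reason for applying the EP model to data that obey Zipf's law, in species sampling \citep{BFN22} and in language modelling, where \eqref{rule} is known as absolute discounting \citep{Teh06}. However, the agreement of a few statistics does not say how close the two laws are, nor whether another model would predict better.

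To make these questions precise, let $p_A$ be the frequency of the species behind the block $A$, and let $p_\emptyset$ be the total frequency of the unseen species. Someone who knows $p$ and observes $\Pi_n$ predicts with the \emph{oracle} probabilities $\hp_A=\dE_p[p_A\,|\,\Pi_n]$, which are ratios of permanents. A \emph{prediction rule} is any probability vector $q$ on $\Pi_n\cup\{\emptyset\}$ computed from $\Pi_n$. We study
\[
\cL_n(p,q)=\sum_{A\in\Pi_n\cup\{\emptyset\}}\hp_A\log\frac{\hp_A}{q_A}
\qquad\text{and}\qquad
\Lambda_n=\log\frac{\dP_p(\Pi_n)}{\dP_{\alpha,\theta}(\Pi_n)}.
\]
The risk $\dE_p[\cL_n(p,q)]$ is the competitive regret of \citet{OS15} against the permutation-invariant oracle. In the worst case over large finite alphabets, its optimal order is $n^{-2/3}$ up to logarithms; this is attained by nonparametric maximum likelihood, but not by the modified Good-Turing estimator \citep{HNSW25}. The corresponding cumulative order is $n^{1/3}$ up to logarithms \citep{ADO12}, while the worst-case redundancy of EP predictors is linear in $n$ \citep{SSW14}. For power laws, \citet{FOOP17} proved competitive upper bounds for absolute discounting by relating it to the Good-Turing estimator. To our knowledge, the optimal rate under Zipf's law, the optimality of \eqref{rule}, and the order of $\Lambda_n$ were not known.

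\subsection{Our contributions}

Throughout the paper,
\[
\gamma=\frac{\alpha}{1+2\alpha}.
\]
Given $c>0$, put $u_j=cp_j^{-\alpha}$ and $\Delta(u)=\#\{j:u_j\leq u\}-u$. The exact Zipf law corresponds to $u_j=j$. For $B\geq16$, let $\cZ(\alpha,B)$ be the class of populations such that, for some $c>0$,
\begin{equation}\label{class}
\sum_{i=1}^m\osc\big(\Delta;[(i-1)h,ih]\big)^2\leq Bh\,(m+h^{1/4})\qquad\text{for all integers }m,h\geq1,
\end{equation}
where $\osc$ is the supremum minus the infimum. Thus the deviations from Zipf's law may have the quadratic variation of a Poisson process. Necessarily $c=\lim jp_j^\alpha$, and we put $S=\Gamma(1-\alpha)c$. The union of these classes over $B$ contains every Zipf-Mandelbrot law $p_j\propto(j+v)^{-1/\alpha}$, $v>-1$, and almost every realization of $\mathrm{PD}(\alpha,\theta)$.

Our first result is that the EP rule $q^{\mathrm{EP}}$ in \eqref{rule} is minimax rate optimal:
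\begin{equation}\label{main1}
\sup_{p\in\cZ(\alpha,B)}\dE_p[\cL_n(p,q^{\mathrm{EP}})]\ \asymp\
\inf_q\sup_{p\in\cZ(\alpha,B)}\dE_p[\cL_n(p,q)]\ \asymp\ n^{\gamma-1}=n^{-\frac{1+\alpha}{1+2\alpha}}.
\end{equation}
There is no logarithmic factor, the sample size is fixed, and the rate is faster than $n^{-2/3}$ for every $\alpha$. The value of $\alpha$ need not be known. Given $\delta>0$ with $\delta\leq\alpha\leq1-\delta$, the \emph{adaptive EP rule} is \eqref{rule} with $\theta=0$ and with $\alpha$ replaced by the point of $[\delta,1-\delta]$ closest to $K_{1,n}/K_n$. It also satisfies \eqref{main1}.

Our second result gives the exact asymptotics. If the spacings $u_j-u_{j-1}$ are asymptotically distributed as a positive stationary ergodic sequence $\xi$ with mean one, then, in $\mathbb{L}^1(\dP_p)$,
\begin{equation}\label{main2}
n^{1-\gamma}\cL_n(p,q^{\mathrm{EP}})\longrightarrow\gamma\,\kappa(\alpha,\xi)\,S^{\frac1{1+2\alpha}},
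\qquad
\frac{\Lambda_n}{n^\gamma}\longrightarrow\kappa(\alpha,\xi)\,S^{\frac1{1+2\alpha}},
\end{equation}
with $\kappa(\alpha,\xi)\in(0,\infty)$ given by \eqref{kappa}. The loss is carried by blocks of size of order $n^{2\gamma}$. This is a second critical scale, larger than $n^{\alpha/(1+\alpha)}$, at which the size of a block begins to identify its species. For $P\sim\mathrm{PD}(\alpha,\theta)$ we deduce that the mutual information $I(P;\Pi_n)$ is asymptotic to a constant times $n^\gamma$. This is the counterpart, for the EP model, of the $\frac d2\log n$ law of \citet{CB90} for $d$-dimensional parametric models.

Several tools come from earlier work. Leave-one-out comparisons of permutation mixtures were used by \citet{GR09} and \citet{HN24}, and \citet{HNSW25} bounded the gap between the oracle and its separable approximation at the worst-case rate. We combine this idea with the blanket decomposition of \citet{BBGN19}. Cuts of one-dimensional random permutations appear in \citet{BR15}, and \citet{FWY26} proved that posteriors of one-dimensional planted matchings are local after sorting. We prove the versions that we need.

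\subsection{Organization of the paper}

Section \ref{sec2} establishes \eqref{main1}. Section \ref{sec3} constructs the Gaussian matching model, proves \eqref{main2}, and applies it to the EP model. Section \ref{sec4} lists what remains open. The appendices contain estimates for the class $\cZ(\alpha,B)$ and for Poisson-Dirichlet frequencies.

\section{Minimax results for the prediction rule}\label{sec2}

We begin with the Poisson construction on which the proofs rest. Suppose that
\begin{equation}\label{env}
\#\{j:p_j\geq x\}\leq Bx^{-\alpha}\qquad\text{for all }x>0.
\end{equation}
The letter $C$ denotes constants of the form $C_0B^{C_0}$, where $C_0$ depends only on $\alpha,\theta,\delta$ and may change from line to line. By Lemma \ref{L-A}, every $p\in\cZ(\alpha,B)$ satisfies \eqref{env} with $C$ in place of $B$. The upper bounds of this section are trivial for $n\leq C$, so we assume $n\geq C$. Integrating \eqref{env} over $(0,p_1)$ gives $p_1\geq1/C$.

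Write $\dP=\dP_p$, let $N_j$ be the count of species $j$, and put $\lambda_j=np_j$. Let $\pi_\lambda$ be the Poisson law with mean $\lambda$, and abbreviate $\pi^j=\pi_{\lambda_j}$. Under $\dP^*$, the $N_j$ are independent with laws $\pi^j$. Then $\dP$ is $\dP^*$ conditioned on $\sum_jN_j=n$, an event of probability $\pi_n(n)\geq1/(3\sqrt n)$. For $r\geq1$,
\begin{equation}\label{poi}
\pi_\lambda(r)=\pi_r(r)\,e^{-(\lambda-r+r\log(r/\lambda))}\leq r^{-1/2}e^{-(\sqrt\lambda-\sqrt r)^2}.
\end{equation}
The natural resolution is therefore given by the windows $W_k=[k^2,(k+1)^2)$. For $k\geq1$, put $m_k=\#\{j:\lambda_j\in W_k\}$.

Call a quantity \emph{negligible} if it is at most $Cn^{C_0}e^{-(\log n-1)^2}$, and call species $j$ \emph{far} from $r$ if $|\sqrt{\lambda_j}-\sqrt r|>\log n$. The sum of $\pi^j(r)$ over the species far from $r$ is negligible. For $r\geq1$ this follows from $\pi^j(r)\leq\lambda_j\pi^j(r-1)$ and $\sum_j\lambda_j=n$; for $r=0$ there are at most $n$ such species. Hence the event $\Omega_n$ that no species is far from its own count has a complement of negligible probability. List the blocks as $A_1,A_2,\ldots$ by decreasing size, breaking ties by least elements. Let $r_j=|A_j|$, with $r_j=0$ for $j>K_n$, and let $\sigma_n(j)$ be the species of $A_j$. Since sorting is a contraction for the supremum norm,
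\begin{equation}\label{sort}
|\sqrt{r_j}-\sqrt{\lambda_j}|\leq\log n\qquad\text{for all $j$, on }\Omega_n.
\end{equation}

The most frequent species absorbs the conditioning. Indeed, the law of $(N_j)_{j\geq2}$ under $\dP$ has, with respect to its law under $\dP^*$, a density bounded by
\begin{equation}\label{dens}
\max_s\pi^1(s)/\pi_n(n)\leq C.
\end{equation}
Moreover, species $1$ is far from every $r\leq n^{2\gamma}$. Consequently, if $F\geq0$ depends only on the indicators of $\{N_j=r\}$ with $0\leq r\leq n^{2\gamma}$, and $F\leq Cn^{C_0}$ on samples of size $n$, then
\begin{equation}\label{transfer}
\dE[F]\leq C\,\dE^*[F]+\text{negligible}.
\end{equation}

\subsection{The oracle and Good's formula}

Let $\mu_r=\sum_j\pi^j(r)$. The Poisson form of the formula of \citet{Goo53} estimates $np_A$, for a block of size $r$, by
\[
g_r=\frac{(r+1)\mu_{r+1}}{\mu_r}=\frac1{\mu_r}\sum_j\lambda_j\pi^j(r).
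\]
It ignores all the other blocks. The next result bounds what the oracle gains from them, with no regularity assumption on $p$.

\begin{thm}\label{T-GOOD}
If $p$ satisfies \eqref{env}, then for $1\leq b\leq n^{2\gamma}$,
\[
\dE\Big[\sum_{A\in\Pi_n,\,|A|\leq b}\frac{(n\hp_A-g_{|A|})^2}{|A|}\Big]\leq Cn^{3\gamma/4}b^{1/8}.
\]
\end{thm}

\begin{proof}
Fix $r\leq b$ and let $Q_r=\dE[\sum_{|A|=r}(n\hp_A-g_r)^2]$. Put
\[
v_j=\frac{\pi^j(r)}{\mu_r},\qquad a_j=\lambda_j-g_r,\qquad s_j=\frac{(\lambda_j-r)^2}r,\qquad\bar s=\sum_jv_js_j.
\]
Then $\sum_jv_ja_j=0$, and
\begin{equation}\label{as}
\sum_jv_j\frac{a_j^2}r\leq\bar s,\qquad\frac{a_j^2}r\leq2s_j+2\bar s,\qquad s_j\leq C\big(1+|\sqrt{\lambda_j}-\sqrt r|\big)^4.
\end{equation}
Given the counts, $\Pi_n$ is uniform among the partitions with these block sizes, and blocks of equal size are matched uniformly with the species having that count. Therefore, with $R=\sum_ja_j\rI_{\{N_j=r\}}$ and $\mathbf K=(K_{s,n})_{s\geq1}$,
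\begin{equation}\label{oracle}
n\hp_A-g_r=\dE[R\,|\,\mathbf K]/K_{r,n}\qquad\text{if }|A|=r.
\end{equation}

\emph{Step 1: small sizes.} By \eqref{oracle}, $Q_r\leq\dE[R^2/K_{r,n}]$, where $0/0=0$. Under $\dP^*$, the variable $R$ is centred with variance at most $V=\sum_ja_j^2\pi^j(r)$. The Cauchy-Schwarz inequality gives $R^2/K_{r,n}\leq\sum_ja_j^2\rI_{\{N_j=r\}}$, so that $\dE^*[R^2/K_{r,n}]\leq V$. Also
\[
\dP^*(K_{r,n}<\mu_r/2\,|\,N_j=r)\leq\dP^*(K_{r,n}<\mu_r/2)\leq4/\mu_r.
\]
Splitting according to this event gives $\dE^*[R^2/K_{r,n}]\leq6V/\mu_r$. By \eqref{as}, $V/r\leq C\mu_r\log^4n$ up to a negligible term. Hence \eqref{transfer} yields $Q_r/r\leq C\log^4n$, and the sizes $r\leq n^{\gamma/2}$ contribute at most $Cn^{3\gamma/4}$.

From now on $r>n^{\gamma/2}$ and $r\in W_l$. Write $d=|k-l|$, and call $W_k$ and its species \emph{near} if $d\leq1+\log n$. Near windows satisfy $l/2\leq k\leq2l$ and do not contain $\lambda_1$. All other species are far from $r$.

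\emph{Step 2: leaving one species out.} Let $Z_j$ be the law of $\mathbf K$ under $\dP^*$ when species $j$ is deleted, and define $Z_{1j}$ and $Z_{1ij}$ likewise. Put $\bar Z=\sum_jv_jZ_j$ and $|z|=\sum_ssz_s$. Let $e_s$ be the unit vectors, with $e_0=0$. We have
\[
z_r\,\dP^*(\mathbf K=z)=\mu_r\bar Z(z-e_r),\qquad
\dE^*[R;\mathbf K=z]=\mu_r\sum_jv_ja_jZ_j(z-e_r).
\]
Thus \eqref{oracle} gives
\[
Q_r=\frac{\mu_r}{\pi_n(n)}\sum_{|z|=n-r}\frac{\big(\sum_jv_ja_jZ_j(z)\big)^2}{\bar Z(z)}.
\]
As $\sum_jv_ja_j=0$, we may replace $Z_j$ by $(\sqrt{Z_j}-\sqrt{\bar Z})(\sqrt{Z_j}+\sqrt{\bar Z})$. Apply the Cauchy-Schwarz inequality, together with
\[
\sum_jv_j\big(\sqrt{Z_j}+\sqrt{\bar Z}\big)^2\leq4\bar Z,\qquad
\big(\sqrt{Z_j}-\sqrt{\bar Z}\big)^2\leq\sum_iv_i\big(\sqrt{Z_j}-\sqrt{Z_i}\big)^2.
\]
We obtain
\[
Q_r\leq\frac{4\mu_r}{\pi_n(n)}\sum_{i,j}v_iv_ja_j^2\sum_{|z|=n-r}\big(\sqrt{Z_i}-\sqrt{Z_j}\big)^2(z).
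\]
The pairs that are not both near have a negligible contribution. For near pairs, $Z_i(z)=\sum_s\pi^1(s)Z_{1i}(z-e_s)$, so by convexity
\[
\big(\sqrt{Z_i}-\sqrt{Z_j}\big)^2(z)\leq\sum_s\pi^1(s)\big(\sqrt{Z_{1i}}-\sqrt{Z_{1j}}\big)^2(z-e_s).
\]
When $|z|=n-r$, the vector $z-e_s$ determines $s$. Writing $H^2(Z,Z')=\sum(\sqrt Z-\sqrt{Z'})^2$, we conclude from \eqref{dens} that
\begin{equation}\label{loo}
Q_r\leq C\mu_r\sum_{i,j\text{ near}}v_iv_ja_j^2\,H^2(Z_{1i},Z_{1j})+\text{negligible}.
\end{equation}

\emph{Step 3: one species is hidden by its neighbours.} Let $W_k$ be near. In the variables $x=\sqrt\lambda$ and $y=\sqrt r$, the exponent in \eqref{poi} is $x^2-y^2+2y^2\log(y/x)$. Its gradient is $O(|x-y|)$ when $x/y$ is bounded above and below. Hence, for an absolute constant $C_1$, the numbers $\pi_\lambda(s)$ with $\lambda\in\overline W_k$ and $s\in W_l$ are within a factor $e^{C_1(1+d)}$ of each other. Put
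\[
w_k=l\sum_{\lambda_j\in W_k}\pi^j(r)\leq3m_ke^{-d^2/2},\qquad\eta_k=\min\big(1,e^{C_1(1+d)}/w_k\big).
\]
We claim that, for distinct near species with $\lambda_j\in W_k$ and $\lambda_i\in W_{k'}$,
\begin{equation}\label{hell}
H^2(Z_{1i},Z_{1j})\leq C(\eta_k+\eta_{k'}).
\end{equation}
For a law $\omega$ on $\{0,1,\ldots\}$, let $Z^\omega$ be obtained from $Z_{1ij}$ by adding an independent count with law $\omega$. Thus $Z_{1i}=Z^{\pi^j}$ and $Z_{1j}=Z^{\pi^i}$. Let $\beta=\min(\pi_{k^2},\pi_{(k+1)^2})$, with total mass $|\beta|$, and $\bar\beta=\beta/|\beta|$. Since $\lambda\mapsto\pi_\lambda(s)$ is unimodal, $\pi_\lambda\geq\beta$ on $W_k$. So each remaining species of $W_k$ may be regarded as drawing its count from $\bar\beta$ with probability $|\beta|$. There are at least $m_k-2$ remaining species, and the binomial number $M$ of those that do so satisfies $\dE^*[1/(M+1)]\leq2/(m_k|\beta|)$.

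Condition on which species these are, and on all other counts. Put $M$ draws from $\bar\beta$ and one draw from $\omega$ in random order. The resulting law has density $(M+1)^{-1}\sum_t\omega(n_t)/\bar\beta(n_t)$ with respect to $\bar\beta^{\otimes(M+1)}$, so its chi-square divergence is at most $(M+1)^{-1}\sum\omega^2/\bar\beta$. This divergence dominates $H^2$, which is jointly convex and decreases under maps. Therefore
\[
H^2(Z^\omega,Z^{\bar\beta})\leq\frac2{m_k}\sum_s\frac{\omega(s)^2}{\beta(s)}.
\]
For $\omega=\pi^j$ the sum is at most $2e^9$, because $\sum\pi_\lambda^2/\pi_{\lambda'}=e^{(\lambda-\lambda')^2/\lambda'}$. For the uniform law $\upsilon$ on the integers of $W_l$, it is at most $1/(l\min_{W_l}\beta)\leq m_ke^{C_1(1+d)}/w_k$. The triangle inequality gives $H^2(Z^{\pi^j},Z^\upsilon)\leq C\eta_k$. In the same way $H^2(Z^{\pi^i},Z^\upsilon)\leq C\eta_{k'}$, and \eqref{hell} follows.

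\emph{Step 4: summation.} By \eqref{as}, \eqref{loo} and \eqref{hell}, up to a negligible term,
\[
\frac{Q_r}r\leq\frac Cl\sum_{k\text{ near}}w_k\eta_k\big((1+d)^4+\bar s\big)
\leq\frac Cl\sum_{k\text{ near}}w_k^{1/4}e^{C_1(1+d)}\big((1+d)^4+\bar s\big).
\]
Let $m_l^*=1+\sum_{k\text{ near}}m_ke^{-d^2/4}$, so that $w_k\leq3m_l^*e^{-d^2/4}$. Since $w_k\leq l\mu_r$, Jensen's inequality gives
\[
w_k^{1/8}\,\bar s\leq\Big(l\sum_j\pi^j(r)s_j^8\Big)^{1/8}\leq C(m_l^*)^{1/8}.
\]
It follows that $Q_r/r\leq C(m_l^*)^{1/4}/l$, and the sizes in $W_l$ contribute at most $C(m_l^*)^{1/4}$. For $2^i\leq\sqrt b\leq n^\gamma$, condition \eqref{env} bounds the sum of the relevant $m_l^*$ with $2^i\leq l<2^{i+1}$ by
\[
2^i+Cn^\alpha4^{-i\alpha}\leq C2^i(n^\gamma2^{-i})^3.
\]
By H\"older's inequality, the sum of their fourth roots is at most $Cn^{3\gamma/4}2^{i/4}$. Summing over $i$ completes the proof.
\end{proof}

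\subsection{The upper bound}

\begin{thm}\label{T-UP}
Let $q$ be the EP rule or the adaptive EP rule. For all $p\in\cZ(\alpha,B)$ and $n\geq1$,
\[
\dE_p[\cL_n(p,q)]\leq\dE_p\Big[\sum_{A\in\Pi_n\cup\{\emptyset\}}\frac{(\hp_A-q_A)^2}{q_A}\Big]\leq C_0B^{C_0}\,n^{\gamma-1}.
\]
\end{thm}

\begin{proof}
Let $\ell(x,y)=x\log(x/y)-x+y$, so that
\begin{equation}\label{ell}
(\sqrt x-\sqrt y)^2\leq\ell(x,y)\leq(x-y)^2/y.
\end{equation}
Then $n\cL_n(p,q)=\sum_A\ell_A$, where $\ell_A=\ell(n\hp_A,nq_A)\leq\chi_A=n(\hp_A-q_A)^2/q_A$. Put
\[
F_0=np_\emptyset-\alpha K_n,\qquad F_1=K_{1,n}-\alpha K_n.
\]
The discount $\tilde\alpha$ used by either rule satisfies $|\tilde\alpha-\alpha|\leq|F_1|/K_n$. Moreover $nq_A\geq|A|/C$, $nq_\emptyset\geq K_n/C$, and
\[
\big|nq_A-|A|+\alpha\big|\leq|\tilde\alpha-\alpha|+C|A|/n,\qquad
|nq_\emptyset-\alpha K_n|\leq K_n|\tilde\alpha-\alpha|+C.
\]
Consequently, $\chi_\emptyset+\sum_{1\leq|A|\leq b}\chi_A$ is at most $C$ times
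\[
\sum_{1\leq|A|\leq b}\frac{(n\hp_A-g_{|A|})^2}{|A|}
+\sum_{r\leq b}K_{r,n}\frac{(g_r-r+\alpha)^2}r+\frac{\dE[F_0^2+F_1^2\,|\,\Pi_n]}{1+K_n}+1.
\]
Apply Theorem \ref{T-GOOD} to the first term, and \eqref{transfer} with Lemma \ref{L-A} to the next two. As $\alpha<3\gamma$, we get
\begin{equation}\label{small}
\dE\Big[\chi_\emptyset+\sum_{1\leq|A|\leq b}\chi_A\Big]\leq Cn^{3\gamma/4}b^{1/8},\qquad1\leq b\leq n^{2\gamma}.
\end{equation}

For a block $A$, put $U_A=(np_A-|A|)/\sqrt{|A|}$ and $\hU_A=\dE[U_A\,|\,\Pi_n]$. Then $\chi_A\leq C(1+\hU_A^2)$. We claim that
\begin{equation}\label{large}
\dE\Big[\sum_{|A|>b}(1+U_A^4)\Big]\leq C(n/b)^\alpha,\qquad n^\gamma\leq b\leq n.
\end{equation}
Species with $\lambda_j<b/2$ are far from every $r>b$, so their contribution is negligible. There are at most $C(n/b)^\alpha$ others. Each contributes at most $C$, because $\dE[(N_j-\lambda_j)^4]\leq4\lambda_j^2$ and $\dP(N_j<\lambda_j/2)\leq e^{-\lambda_j/8}$. This proves \eqref{large}. Finally, take $b=n^{2\gamma}$ in \eqref{small} and \eqref{large}, and note that $(1-2\gamma)\alpha=\gamma$.
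\end{proof}

\begin{remark}
The discount matters. If \eqref{rule} is used with a fixed $\alpha'\neq\alpha$, then by Jensen's inequality the singletons alone give a risk of at least
\[
\ell\Big(\frac{2\,\dE[K_{2,n+1}]}{n+1},\frac{(1-\alpha')\dE[K_{1,n}]}{n+\theta}\Big).
\]
Since \eqref{first} also holds for the means \citep{GHP07}, this is of the larger order $n^{\alpha-1}$. The Ewens rule is the case $\alpha'=0$.
\end{remark}

\subsection{The lower bound}

From now on we write $\tau=cn^\alpha$ and $T=\tau^{1/(1+2\alpha)}$. Thus $\lambda_j=(\tau/u_j)^{1/\alpha}$, and $T$ is of order $n^\gamma$.

\begin{thm}\label{T-LOW}
Let $\cZ_0\subset\cZ(\alpha,16)$ be the class of populations with $|u_j-j|<1$ for all $j$, where $c=\zeta(1/\alpha)^{-\alpha}$. Then
\[
\liminf_{n\to\infty}\ n^{1-\gamma}\inf_q\sup_{p\in\cZ_0}\dE_p[\cL_n(p,q)]>0,
\]
the infimum being over all prediction rules.
\end{thm}

\begin{proof}
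The inclusion holds because $|\Delta|\leq2$ on $\cZ_0$. We use Assouad's method. The exact Zipf law has $\lambda_j=z_j^2$ with $z_j=(\tau/j)^{1/(2\alpha)}$, and
\[
z_j-z_{j+1}\geq\frac1{2\alpha}\Big(\frac T{j+1}\Big)^{1/(2\gamma)}.
\]
Fix a large $w\geq4$. Choose $\varepsilon>0$ so that, for large $n$, $z_j-z_{j+1}\geq w+2$ whenever $j\leq3\varepsilon T$. For each even $j\in[\varepsilon T,2\varepsilon T]$, draw an independent uniform sign $\omega_j$ and set
\[
\lambda_j=z_j^2+\omega_jz_j,\qquad\lambda_{j+1}=z_{j+1}^2-\omega_jz_j.
\]
The other values are unchanged. The total is preserved and each square root moves by at most $1/2+o(1)$. Hence $p\in\cZ_0$, and $\sqrt{\lambda_j}-\sqrt{\lambda_{j+1}}\geq w$ for $j\leq3\varepsilon T$.

Fix one of these even indices $j$. The laws of the sample for the two values of $\omega_j$, the other signs being fixed, have Kullback-Leibler divergence at most $4z_j^2/\lambda_j+4z_j^2/\lambda_{j+1}\leq9$. By the Bretagnolle-Huber inequality \citep[Lemma 2.6]{Tsy09}, every estimator of $\omega_j$ is wrong with probability at least $\eta=e^{-9}/4$. This applies to the sign of $nq_{A_j}-z_j^2$. The block $A_j$ exists on $\Omega_n$, and we ignore the negligible event that it does not.

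The oracle, on the other hand, is accurate. Suppose that $\sigma_n(j)=i\neq j$. If $i>j$, some $i'\leq j$ has $N_{i'}\leq N_i$. If $i<j$, some $i'\geq j$ has $N_{i'}\geq N_i$. On $\Omega_n$, both $i$ and $i'$ are at most $3\varepsilon T$, by \eqref{sort}. Chernoff's bound shows that a given inversion has probability at most $\exp(-(\sqrt{\lambda_i}-\sqrt{\lambda_{i'}})^2)$. Put $t_i=|\sqrt{\lambda_i}-\sqrt{\lambda_j}|\geq w|i-j|$. Summing over $i'$ gives $\dP(\sigma_n(j)=i,\Omega_n)\leq2e^{-t_i^2}$. As $|\lambda_i-\lambda_j|\leq z_jt_i^2$,
\[
\frac{\dE|n\hp_{A_j}-\lambda_j|}{z_j}\leq\frac{\dE|\lambda_{\sigma_n(j)}-\lambda_j|}{z_j}
\leq4\sum_{m\geq1}w^2m^2e^{-w^2m^2}+o(1)\leq\frac\eta5
\]
if $w$ was chosen large enough. So, with probability at least $\eta/2$, the sign is wrong while $|n\hp_{A_j}-\lambda_j|\leq z_j/2$. On this event \eqref{ell} gives
\[
\ell_{A_j}\geq\big(\sqrt{n\hp_{A_j}}-z_j\big)^2\geq1/20.
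\]
Summing over $j$, the mean of $n\cL_n(p,q)$ over the signs and the sample is at least a constant times $T$.
\end{proof}

\section{Exact asymptotic results for the loss and the likelihood}\label{sec3}

We begin by constructing the model that describes the blocks of size of order $n^{2\gamma}$. Let $\xi=(\xi_i)_{i\in\dZ}$ be a stationary ergodic sequence of positive variables with mean one. Let $(G_i)$ be independent standard Gaussian variables, independent of $\xi$. For $a>0$, put
\[
x_0=0,\qquad x_i-x_{i-1}=a\xi_i,\qquad Y_i=x_i+G_i.
\]
Since $Y_i\to\pm\infty$ as $i\to\pm\infty$, we can define
\[
\varrho(i)=i+\#\{j>i:Y_j<Y_i\}-\#\{j<i:Y_j>Y_i\}.
\]
Let $y^M_{-M}<\cdots<y^M_M$ be the ordered values of $Y_{-M},\ldots,Y_M$. For each $i$ we have $Y_i=y^M_{\varrho(i)}$ for large $M$. It follows that $\varrho$ is a bijection of $\dZ$. With $\sigma=\varrho^{-1}$, the sequence $y_i=Y_{\sigma(i)}$ is increasing, and $y_i^M=y_i$ for large $M$. Put
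\[
U=y_0-x_{\sigma(0)},\qquad\hU=\dE[U\,|\,x,y],\qquad\Phi_\xi(a)=\dE[\hU^2].
\]
By stationarity, $\dE[f(U)]=\sum_i\dE[f(G_0);\varrho(0)=-i]=\dE[f(G_0)]$, so $U$ is standard Gaussian. Thus $\Phi_\xi(a)\in[0,1]$ is the fraction of the noise variance that can be recovered from the two sorted sequences. Our constant is
\begin{equation}\label{kappa}
\kappa(\alpha,\xi)=\big(\alpha^{2\alpha}\,\Gamma(1-\alpha)\big)^{-\frac1{1+2\alpha}}\int_0^\infty\Phi_\xi(a)\,\frac{\ddr a}{a^{1+2\gamma}}.
\end{equation}

Given two nondecreasing sequences $x,y$ indexed by a finite interval of $\dZ$, the \emph{Gibbs law} gives a permutation $\sigma$ of the interval a weight proportional to $\exp(\sum_ix_{\sigma(i)}y_i)$. The \emph{Gibbs marginal} is the law of $\sigma(0)$. We say that $\sigma$ has a \emph{cut} at $i$ if it preserves the set of indices at most $i$. If there is no cut at $i$, there is a \emph{witness} $j\leq i<j'$ with $\sigma^{-1}(j')\leq i<\sigma^{-1}(j)$. Exchanging $j$ and $j'$ is injective, and multiplies the weight by at least $e^{(x_{j'}-x_j)(y_{i+1}-y_i)}$. Hence the probability of no cut at $i$ is at most
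\begin{equation}\label{psi}
\Psi_i=\sum_{j\leq i<j'}e^{-(x_{j'}-x_j)(y_{i+1}-y_i)}.
\end{equation}
Conditionally on cuts at $i<0\leq i'$, the law of $\sigma(0)$ is the Gibbs marginal of the interval $(i,i']$.

Let $\nu_M$ be the Gibbs marginal of $(x_i,y_i^M)_{|i|\leq M}$. By Bayes' formula, it is the conditional law, given $(x,y^M)$, of the index of the median of $Y_{-M},\ldots,Y_M$.

\begin{lem}\label{L-CUT}
Almost surely, for every $\eta>0$ there are $i<0\leq i'$ with $\Psi_i,\Psi_{i'}<\eta$, the sums being taken over $\dZ$. Almost surely, $\nu_M$ converges in total variation to the conditional law $\nu$ of $\sigma(0)$ given $(x,y)$. Finally, $\Phi_\xi(a)\to1$ as $a\to\infty$.
\end{lem}

\begin{proof}
Since $x$ is strictly increasing and grows linearly, there is $t=t(x)$ such that $\Psi_0<\eta$ whenever $y_1-y_0\geq t$. Given $x$, with positive probability $Y_j<-t$ for all $j\leq0$ and $Y_j>0$ for all $j\geq1$. Hence $\dP(\Psi_0<\eta)>0$. The sequence $(\Psi_i)$ is a factor of the ergodic sequence $(\xi_i,G_i)$, and the first claim follows.

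For such $i,i'$ and large $M$, we have $y^M=y$ on $[i,i'+1]$. By \eqref{psi}, $\nu_M$ is then within $2\eta$ of the Gibbs marginal of $(x,y)$ on $(i,i']$. So $\nu_M$ converges, and its limit $\nu$ is a function of $(x,y)$. Any bounded $F(x,y)$ is a function of $x$, $y^M$ and $(Y_j)_{|j|>M}$. Therefore $\dE[F;Y_j=y_0^M]=\dE[F\nu_M(j)]$. Letting $M\to\infty$ identifies $\nu$.

As $a\to\infty$, the probability that $\sigma(0)=0$, and hence that $U=y_0$, tends to one. Estimating $U$ by a truncation of $y_0$ shows that $1-\Phi_\xi(a)=\dE[(U-\hU)^2]\to0$.
\end{proof}

\subsection{The limit for a fixed population}

We say that $p$ has \emph{spacings} $\xi$ if, for $I$ uniform on $[m]$, the sequence $(u_{I+i}-u_{I+i-1})_i$ converges to $\xi$ in finite-dimensional distributions as $m\to\infty$. Zipf-Mandelbrot laws have spacings $\xi\equiv1$.

\begin{thm}\label{T-EXACT}
Let $p\in\cZ(\alpha,B)$ have spacings $\xi$, and let $q$ be the EP rule or the adaptive EP rule. Then $0<\kappa(\alpha,\xi)<\infty$ and, in $\mathbb{L}^1(\dP_p)$,
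\[
\lim_{n\to\infty}n^{1-\gamma}\cL_n(p,q)=\gamma\,\kappa(\alpha,\xi)\,S^{\frac1{1+2\alpha}},
\qquad
\lim_{n\to\infty}\frac{\Lambda_n}{n^\gamma}=\kappa(\alpha,\xi)\,S^{\frac1{1+2\alpha}}.
\]
\end{thm}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Let $I$ be uniform on the integers of $[\varepsilon T,T/\varepsilon]$, independently of the sample. In Steps 1 to 4, implied constants may depend on $p$ and $\varepsilon$.

\emph{Step 1: local coordinates.} For $i>-I$, put
\[
x_i^n=\frac{\lambda_I-\lambda_{I+i}}{\sqrt{\lambda_I}},\quad
\tilde x_i^n=\sqrt{\lambda_I}\log\frac{\lambda_I}{\lambda_{I+i}},\quad
Y_i^n=\frac{\lambda_I-N_{I+i}}{\sqrt{\lambda_I}},\quad
y_i^n=\frac{\lambda_I-r_{I+i}}{\sqrt{\lambda_I}}.
\]
The ratio $I/T$ converges in law to a uniform variable $s$ on $[\varepsilon,1/\varepsilon]$. The spacings seen from $I$ converge jointly to $\xi$, independent of $s$, because their empirical law converges on every range $[s_1T,s_2T]$. As $u_j/j\to1$, the variable $\sqrt{\lambda_I}$ is of order $T$, and
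\[
\frac{\sqrt{\lambda_I}}{\alpha u_I}\longrightarrow a(s)=\frac1\alpha\,s^{-1/(2\gamma)}.
\]
By Taylor's formula and the multinomial central limit theorem, $(x^n,\tilde x^n,Y^n)$ converges in finite-dimensional distributions to $(x,x,Y)$, constructed with $a=a(s)$.

\emph{Step 2: distant species do not interfere.} Let $E_{M,t}$ be the event that $Y_i^n>t$ for all $i>M$ and $Y_i^n<-t$ for all $i<-M$. We claim that, for each $t>0$,
\begin{equation}\label{tight}
\lim_{M\to\infty}\liminf_{n\to\infty}\dP(E_{M,t})=1.
\end{equation}
Let $w>2t$ and $t_j=|\sqrt{\lambda_j}-\sqrt{\lambda_I}|$. Call $j$ bad if $t_j>w$ and $|\sqrt{N_j}-\sqrt{\lambda_j}|>t_j/2$. Given $I$, Chernoff's bound gives this probability at most $2e^{-t_j^2/4}$. On $\Omega_n$, a bad species has $t_j\leq2\log n$. So the probability that some species is bad is at most
\[
o(1)+O\Big(\frac{e^{-w^2/8}}T\sum_{k,l\asymp T}m_km_l\,e^{-(|k-l|-1)_+^2/8}\Big)=o(1)+O(e^{-w^2/8}),
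\]
by Lemma \ref{L-A}(iv). If no species is bad and $t_{I\pm M}>w$, then $E_{M,t}$ holds. Since $t_{I\pm M}$ converges in law to $|x_{\pm M}|/2$, we obtain \eqref{tight} by letting $n$, $M$ and $w$ tend to infinity in this order.

\emph{Step 3: the posterior is local.} Let $\nu^n$ be the conditional law of $\sigma_n(I)-I$ given $(\Pi_n,I)$, defined arbitrarily on the negligible event $K_n<I$. Let $y^{n,M}$ be the ordered values of $Y^n_{-M},\ldots,Y^n_M$, and let $\nu_M^n$ be the Gibbs marginal of $(\tilde x^n,y^{n,M})$ on $[-M,M]$. By Step 1, $(x^n,y^{n,M},\nu_M^n)$ converges in law to $(x,y^M,\nu_M)$. We claim that
\begin{equation}\label{local}
\lim_{M\to\infty}\limsup_{n\to\infty}\Big(\dE\|\nu^n-\nu_M^n\|_{\mathrm{TV}}+\dP(y_0^n\neq y_0^{n,M})\Big)=0.
\end{equation}
Fix $\eta>0$. By Lemma \ref{L-CUT}, there are $M_0$ and $t$ such that the following event has probability greater than $1-\eta$ in the limit model:
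\begin{equation}\label{good}
|y_{\pm M_0}|<t,\qquad\Psi_i,\Psi_{i'}<\eta\ \text{ for some }-M_0\leq i<0\leq i'<M_0.
\end{equation}
Let $D$ be the event \eqref{good} for $(\tilde x^n,y^n)$, with the sums \eqref{psi} restricted to $[-M,M]$. It is determined by $(\Pi_n,I)$. Let $D'$ be the event that $y^n=y^{n,M}$ on $[-M_0,M_0]$. It holds as soon as $E_{M,t}$ holds and $|y^{n,M}_{\pm M_0}|<t$. The conditions in \eqref{good} are open. So Step 1 and \eqref{tight} show that, for large $M$ and then large $n$,
\[
\dP(D\cap D'\cap E_{M,t})\geq1-2\eta.
\]

Given $\Pi_n$, the injection $\sigma_n$ has probability proportional to $\prod_{j\leq K_n}p_{\sigma_n(j)}^{r_j}$. Work on $D$, with the first pair $i,i'$ satisfying \eqref{good}. Conditionally on cuts at $I+i$ and $I+i'$, the law of $\sigma_n(I)-I$ is exactly the Gibbs marginal $\nu'$ of $(\tilde x^n,y^n)$ on $(i,i']$. If there is no cut at $I+i$, there is a witness, an unseen species being regarded as ranked last. On $E_{M,t}$, both species of the witness lie in $[I-M,I+M]$. Exchanging a witness $(I+j,I+j')$ multiplies the posterior weight by at least
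\[
(p_{I+j}/p_{I+j'})^{r_{I+i}-r_{I+i+1}}=e^{(\tilde x^n_{j'}-\tilde x^n_j)(y^n_{i+1}-y^n_i)}.
\]
The same holds for $i'$. Hence, on $D$,
\[
\|\nu^n-\nu'\|_{\mathrm{TV}}\leq2\eta+\dP(E_{M,t}^c\,|\,\Pi_n,I).
\]
On $D\cap D'$ we also have $\|\nu_M^n-\nu'\|_{\mathrm{TV}}\leq2\eta$, by \eqref{psi}. As $\eta$ is arbitrary, \eqref{local} follows.

\emph{Step 4: the critical blocks.} Let $b=\lambda_{\lceil T/\varepsilon\rceil}/2$, which is of order $n^{2\gamma}$. Write $U_j,\hU_j,\ell_j$ for $U_{A_j},\hU_{A_j},\ell_{A_j}$ if $r_j>b$, and for zero otherwise. By \eqref{sort}, on $\Omega_n$ we have $r_j>b$ for all $j\leq T/\varepsilon$, and $r_I/\lambda_I\to1$. When $r_I>b$,
\[
U_I=\big(y_0^n-x^n_{\sigma_n(I)-I}\big)\sqrt{\lambda_I/r_I}.
\]
Thus \eqref{local} and Lemma \ref{L-CUT} show that, for bounded continuous $f$, the variable $\dE[f(U_I)\,|\,\Pi_n,I]$ converges in law to $\sum_i\nu(i)f(y_0-x_i)$. By \eqref{large}, $\dE[U_I^4]=O(1)$. Taking for $f$ truncations of the identity, we find that $\hU_I$ converges in law to $\hU$.

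Now $n\hp_{A_I}=r_I+\hU_I\sqrt{r_I}$ and $nq_{A_I}=r_I+O(1)$. By Taylor's formula, $\ell_I$ converges in law to $\hU^2/2$. Also $\dE[\ell_I^2]=O(1)$, since $\ell_I\leq C(1+\hU_I^2)$. Let $I'$ be an independent copy of $I$. As $|I-I'|\to\infty$ in probability, the local coordinates at $I$ and $I'$ converge to independent limits, and so do $\ell_I$ and $\ell_{I'}$. For each $t$, the average of $\min(\ell_j,t)$ over the range of $I$ therefore has vanishing variance. Removing the truncation gives
\begin{equation}\label{crit}
\frac1T\sum_{\varepsilon T\leq j\leq T/\varepsilon}\ell_j\longrightarrow\frac12\int_\varepsilon^{1/\varepsilon}\Phi_\xi(a(s))\,\ddr s\qquad\text{in }\mathbb{L}^1.
\end{equation}

\emph{Step 5: the other blocks.} Here the implied constants do not depend on $\varepsilon$, and $n$ is large. Since $n\cL_n\leq Cn^2$, the complement of $\Omega_n$ has a negligible contribution. By \eqref{large} with $b=\lambda_{\lceil T\rceil}/2$ and the Cauchy-Schwarz inequality, the ranks $j<\varepsilon T$ contribute $O(\varepsilon^{1/2}T)$ to $\dE[n\cL_n]$. On $\Omega_n$, the blocks of rank $j>T/\varepsilon$ have size at most $2\varepsilon^{1/\alpha}T^2$. For small $\varepsilon$, \eqref{small} shows that they and $\emptyset$ contribute $O(\varepsilon^{1/(8\alpha)}T)$. The right side of \eqref{crit} is bounded in $\varepsilon$ by Theorem \ref{T-UP}. Letting $\varepsilon\to0$, we obtain
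\[
\frac{n\cL_n(p,q)}T\longrightarrow\frac12\int_0^\infty\Phi_\xi(a(s))\,\ddr s
=\gamma\,\alpha^{-2\gamma}\int_0^\infty\Phi_\xi(a)\,\frac{\ddr a}{a^{1+2\gamma}}<\infty
\]
in $\mathbb{L}^1$. The limit is positive by Lemma \ref{L-CUT}. As $T=(S/\Gamma(1-\alpha))^{1/(1+2\alpha)}n^\gamma$, the first limit is proved.

\emph{Step 6: the likelihood ratio.} Let $q$ be the EP rule. We have $\Lambda_1=0$ and $\Lambda_{n+1}-\Lambda_n=\log(\hp_A/q_A)$, where $A$ is the choice of individual $n+1$. Hence
\[
M_n=\Lambda_n-\sum_{m<n}\cL_m(p,q)
\]
is a martingale under $\dP_p$. The inequality $x\log^2x\leq(x-1)^2$ and Theorem \ref{T-UP} give
\begin{equation}\label{mart}
\dE_p[M_n^2]\leq C\sum_{m<n}m^{\gamma-1}\leq Cn^\gamma.
\end{equation}
So $M_n/n^\gamma\to0$ in $\mathbb{L}^2$, and the second limit follows by summing the first.
\end{proof}

\subsection{The information in an Ewens-Pitman partition}

\begin{thm}\label{T-EP}
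Let $\alpha\in(0,1)$, $\theta>-\alpha$ and $P\sim\mathrm{PD}(\alpha,\theta)$. Let $(\Pi_n)$ be sampled from $P$, so that it follows the EP model, and let $S$ be its $\alpha$-diversity. Let $\kappa_\alpha$ be the constant \eqref{kappa} for independent standard exponential $\xi_i$. Then the limits of Theorem \ref{T-EXACT} hold with the constant $\kappa_\alpha$, both conditionally on almost every $P$ and in $\mathbb{L}^1$ of the joint law. In particular,
\[
\lim_{n\to\infty}\frac{I(P;\Pi_n)}{n^{\alpha/(1+2\alpha)}}
=\kappa_\alpha\,\frac{\Gamma(\theta+1)\,\Gamma\big(\frac\theta\alpha+1+\frac1{1+2\alpha}\big)}
{\Gamma\big(\frac\theta\alpha+1\big)\,\Gamma\big(\theta+1+\frac\alpha{1+2\alpha}\big)}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{L-B}, almost surely $P$ has independent exponential spacings and belongs to $\cZ(\alpha,B(P))$, where $B(P)$ has moments of all orders. Theorem \ref{T-EXACT} gives the conditional limits. By Theorem \ref{T-UP}, \eqref{mart} and Lemma \ref{L-A}(i), the quantities $n^{1-\gamma}\dE_P[\cL_n]$, $n^{-\gamma}\dE_P|\Lambda_n|$ and $S$ are at most $C_0B(P)^{C_0}$. Dominated convergence gives the joint limits. Finally, $I(P;\Pi_n)=\dE[\Lambda_n]$, and for $t>-1-\theta/\alpha$,
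\begin{equation}\label{mom}
\dE[S^t]=\frac{\Gamma(\theta+1)\,\Gamma(\theta/\alpha+1+t)}{\Gamma(\theta/\alpha+1)\,\Gamma(\theta+1+\alpha t)},
\end{equation}
by the tilted Mittag-Leffler law of $S$ \citep[Theorem 3.8]{Pit06}.
\end{proof}

Since \eqref{rule} is the conditional mean of $\hp$ given $\Pi_n$, it minimizes the expected loss in this model. Theorem \ref{T-EP} therefore also gives the exact asymptotics of the smallest Bayes risk over all prediction rules.

\section{Discussion}\label{sec4}

Under Zipf's law, no prediction rule improves on the EP rule by more than a constant factor in the minimax sense, and estimating the discount by $K_{1,n}/K_n$ costs nothing at first order. The loss does not come from the counts $K_{r,n}$ with fixed $r$. It comes from about $n^\gamma$ blocks of size about $n^{2\gamma}$.

Several questions remain. We have no closed form for $\Phi_\xi$, and we do not determine the exact minimax constant in \eqref{main1}. The limit of $\Lambda_n/n^\gamma$ is proved in $\mathbb{L}^1$; almost-sure convergence and Gaussian fluctuations are not addressed. Finally, \eqref{class} is stronger than regular variation. Theorem \ref{T-GOOD} does not need it, and suggests that for rougher populations the constant discount should be replaced by an estimate of $r-g_r$.

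\appendix

\section{Estimates for Zipf populations}

\begin{lem}\label{L-A}
Let $p\in\cZ(\alpha,B)$.
\begin{enumerate}
\item[(i)] We have $|\Delta(u)|\leq C(1+u)^{5/8}$, $u_j/j\to1$ and $c\leq C$, and \eqref{env} holds with $C$ in place of $B$.
\item[(ii)] For $b\geq1$, $\ \sum_{r\leq b}\mu_r(g_r-r+\alpha)^2/r\leq C(\sqrt b+n^{\alpha/4})$.
\item[(iii)] $\dE^*[(F_0^2+F_1^2)/(1+K_n)]\leq Cn^{\alpha/4}$.
\item[(iv)] For fixed $p$ and $\varepsilon>0$, $\ \sum_{\varepsilon T\leq k\leq T/\varepsilon}m_k^2=O(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound on $\Delta$ is \eqref{class} with $m=1$, and it implies $u_j/j\to1$. As $\Delta(u)=-u$ for $u<u_1$, we get $c\leq u_1\leq C$. For $x\leq1$, it follows that $\#\{j:p_j\geq x\}\leq C(1+cx^{-\alpha})\leq Cx^{-\alpha}$.

For the other parts, let $\lambda(u)=(\tau/u)^{1/\alpha}$ and $J_k=\{u:\lambda(u)\in W_k\}$. For $k\geq1$, let $\rho_k$ be the length of $J_k$ and $D_k=\osc(\Delta;\overline J_k)$, so that $|m_k-\rho_k|\leq D_k\leq m_k+\rho_k$. For $k=0$, put $\rho_0=\tau$, $D_0=(1+\tau)^{5/8}$ and $m_0=\sum_{\lambda_j<1}\lambda_j$. Then $\rho_k\asymp\tau(1+k)^{-1-2\alpha}$ for all $k\geq0$. For $k\geq1$, integration by parts gives
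\begin{equation}\label{parts}
\Big|\sum_{\lambda_j\in W_k}f(\lambda_j)-\int_{J_k}f(\lambda(u))\,\ddr u\Big|\leq D_k\Big(\sup_{W_k}|f|+\int_{W_k}|f'|\Big).
\end{equation}
For $k=0$, it bounds the left side by $CD_0$ whenever $|f(\lambda)|+\lambda|f'(\lambda)|\leq C\lambda$ on $(0,1]$, because $|\Delta(u)|\leq CD_0(u/\tau)^{5/8}$ for $u\geq\tau$. In particular, $m_0\leq C(\rho_0+D_0)$.

Put $X_k=D_k^2/(1+\rho_k)$. We claim that
\begin{equation}\label{X}
\sum_{0\leq k\leq L}X_k\leq C(L+n^{\alpha/4}),\qquad L\geq1.
\end{equation}
Let $t=\tau2^{-i(1+2\alpha)}$ and $h=\lceil t\rceil$. The intervals $J_k$ with $2^i\leq k<2^{i+1}$ are disjoint, have length of order $t$, and lie in $[0,2^ih]$. Each meets a bounded number of the intervals of length $h$ in \eqref{class}. If $t\geq1$, the converse also holds, and \eqref{class} bounds the sum of these $X_k$ by $C(2^i+t^{1/4})$. If $t<1$, then $X_k\leq C(1+m_k^2)$. The sum of these $m_k^2$ is at most $C$ times the sum of the squared numbers of points $u_j$ in the unit intervals of $[0,2^i]$. By \eqref{class} with $h=1$, this is at most $C2^i$. Summing over $i$, and adding $X_0=(1+\tau)^{1/4}$, proves \eqref{X}. Part (iv) follows, since $\rho_k=O(1)$ in the range considered and $\alpha/4<\gamma$.

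(ii) Let $f_r(\lambda)=(\lambda-r+\alpha)\pi_\lambda(r)$. Then $\mu_r(g_r-r+\alpha)=\sum_jf_r(\lambda_j)$, and
\[
\int_0^\infty f_r(\lambda(u))\,\ddr u=\frac{\alpha\tau}{r!}\big(\Gamma(r+1-\alpha)-(r-\alpha)\Gamma(r-\alpha)\big)=0.
\]
This identity is the reason for the discount $\alpha$. Let $r\in W_l$ and $d=|k-l|$. By \eqref{poi}, $|f_r|\leq Ce^{-d^2/2}$ on $W_k$. The same bound holds for $\int_{W_k}|f_r'|$, since $f_r$ has at most two positive critical points. On $(0,1]$ we have $|f_r|+\lambda|f_r'|\leq C\lambda e^{-l^2/2}$. Hence \eqref{parts} gives
\[
\Big|\sum_jf_r(\lambda_j)\Big|\leq C\sum_kD_ke^{-d^2/2}.
\]
Let $\Sigma_l=\sum_{r\in W_l}\mu_r(g_r-r+\alpha)^2/r$. We have two bounds,
\[
\Sigma_l\leq\frac C{m_l}\sum_kD_k^2e^{-d^2/2}
\qquad\text{and}\qquad
\Sigma_l\leq C\sum_km_ke^{-d^2/2}.
\]
The first uses $\mu_r\geq m_l/(Cl)$. The second uses $\mu_r(g_r-r+\alpha)^2\leq\sum_j(\lambda_j-r+\alpha)^2\pi^j(r)$ and \eqref{poi}.

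If $m_l\geq(1+\rho_l)/2$, we apply the first bound. Otherwise $D_l\geq(\rho_l-1)/2$, so $1+\rho_l\leq C(1+X_l)$, and we apply the second bound with $m_k\leq C(1+\rho_k+X_k)$. Since $1+\rho_k\leq C(1+d)^3(1+\rho_l)$, both cases give
\[
\Sigma_l\leq C+C\sum_kX_ke^{-d^2/4}.
\]
Summing over $l\leq\sqrt b$ and using \eqref{X} proves (ii).

(iii) Under $\dP^*$, let $F$ be one of
\[
F_0=\sum_j\big(\lambda_j\rI_{\{N_j=0\}}-\alpha\rI_{\{N_j\geq1\}}\big),\qquad
F_1=\sum_j\big(\rI_{\{N_j=1\}}-\alpha\rI_{\{N_j\geq1\}}\big).
\]
Its mean is $\sum_jf(\lambda_j)$, where $f(\lambda)=\lambda e^{-\lambda}-\alpha(1-e^{-\lambda})$. This function has bounded variation, and $\int_0^\infty f(\lambda(u))\,\ddr u=0$. Integration by parts on $(0,\tau]$ and on $J_0$ gives $|\dE^*[F]|\leq CD_0$. In the same way, $\bar K=\dE^*[K_n]$ is within $CD_0$ of $\Gamma(1-\alpha)\tau$, so $1+\tau\leq C(1+\bar K)$. The summands of $F$ are independent, with second and fourth moments at most $C\min(1,\lambda_j)$. Hence $\dE^*[F^4]\leq CD_0^4$. As $\dP^*(K_n<\bar K/2)\leq e^{-\bar K/8}$,
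\[
\dE^*\Big[\frac{F^2}{1+K_n}\Big]\leq CD_0^2\Big(\frac1{1+\bar K}+e^{-\bar K/16}\Big)\leq C(1+\tau)^{1/4}\leq Cn^{\alpha/4}.\qedhere
\]
\end{proof}

\section{Poisson-Dirichlet frequencies}

\begin{lem}\label{L-B}
Let $P\sim\mathrm{PD}(\alpha,\theta)$. The smallest $B(P)\geq16$ such that $P\in\cZ(\alpha,B(P))$ has finite moments of all orders. Almost surely, $P$ has independent standard exponential spacings.
\end{lem}

\begin{proof}
We use two facts from \citet[Propositions 10 and 14]{PY97}. If $\theta=0$ and $c=S/\Gamma(1-\alpha)$, then the $u_j=cP_j^{-\alpha}$ are the arrival times of a standard Poisson process. Also, $\mathrm{PD}(\alpha,\theta)$ has a density proportional to $S^{\theta/\alpha}$ with respect to $\mathrm{PD}(\alpha,0)$. Since $\theta/\alpha>-1$, formula \eqref{mom} shows that this density has a finite moment of some order greater than one. By H\"older's inequality, it is enough to treat $\theta=0$.

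The claim on the spacings is then the ergodic theorem. For each integer $h\geq1$, the variables $\osc(\Delta;[(i-1)h,ih])^2/h$ are independent and identically distributed. By Doob's inequality, each of their moments is bounded uniformly in $h$. Let $B$ exceed twice the supremum of their means. For each $k\geq2$, the Marcinkiewicz-Zygmund and Markov inequalities bound the probability that \eqref{class} fails at $(m,h)$ by
\[
C_kB^{-k}(m+h^{1/4})^{-k/2},
\]
where $C_k$ depends only on $k$. For $k>10$ this is summable over $(m,h)$. Hence $\dP(B(P)>B)=O(B^{-k})$ for all such $k$.
\end{proof}

\end{document}
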